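\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Principal filters of c.e.\ vector spaces]{Principal filters of the lattice of computably enumerable vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\LL{{\mathcal L}^*}
\def\EE{{\mathcal E}^*}
\def\CC{{\mathcal C}}
\def\TT{{\mathcal T}}
\def\into{\longrightarrow}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\last}{last}
\newcommand{\stmt}[2]{\par\bigskip{\sc #1}: {\em #2}\par\bigskip}
\newcommand{\defn}[2]{\par\bigskip{\sc #1}: #2\par\bigskip}

\begin{document}

\begin{abstract}
Nerode and Smith proved in 1980 that every finite distributive lattice is a principal filter of $\LL(V_\infty)$, the lattice of computably enumerable vector spaces modulo finite dimension. Downey and Remmel asked in 1998 what the principal filters are. Their question is answered here, over every computable field, for distributive lattices and for finite lattices. A bounded distributive lattice is a principal filter iff it has a $\Sigma^0_3$ presentation, and a finite lattice is one iff it is the submodule lattice of a finite-dimensional module. On the other hand, there are two elementarily equivalent, computable projective planes only one of which is a principal filter. It is also shown that the existential theory of $\LL(V_\infty)$ is undecidable.
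\end{abstract}

\maketitle

Throughout, $F$ is a computable field, finite or infinite, and $V = V_\infty$ is the space of finitely supported sequences from $F$, with its standard basis. For subspaces $A,B$ of $V$, we write $A \subseteq^* B$ if $(A+B)/B$ is finite-dimensional, and $A =^* B$ if $A \subseteq^* B \subseteq^* A$. The computably enumerable (c.e.) subspaces of $V$, taken modulo $=^*$, form a modular lattice $\LL$. If $W$ is a c.e.\ subspace, then $\LL(W)$ consists of the elements of $\LL$ that lie above $W$, and we call any lattice isomorphic to some $\LL(W)$ a {\bf principal filter} of $\LL$. All of our lattices have $0$ and $1$, and homomorphisms preserve them.

A $\Sigma^0_3$ {\bf presentation} of a lattice $L$ is a surjection $\nu : \omega \into L$ such that join and meet are given by computable functions on indices and the relation $\nu(i) \leq \nu(j)$ is $\Sigma^0_3$. Every $\LL(W)$ has one, given by c.e.\ indices. So does every principal filter of the lattice $\EE$ of c.e.\ sets modulo finite sets. For Boolean algebras, Lachlan \cite{lac68} proved the converse.

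\stmt{Theorem 1}{A Boolean algebra is isomorphic to a principal filter of $\EE$ iff it has a $\Sigma^0_3$ presentation.}

The study of $\LL$ was begun by Metakides and Nerode \cite{mn77}, who constructed a {\em maximal} space, that is, a $W$ for which $\LL(W)$ has exactly two elements. Retzlaff \cite{ret78} carried over part of Lachlan's work on hyperhypersimple sets. The two lattices soon turned out to be quite different. Whereas every finite principal filter of $\EE$ is Boolean, Nerode and Smith \cite{ns80} proved the following theorem, and deduced from it that the theory of $\LL$ is undecidable. (See also \cite{gr02}.)

\stmt{Theorem 2}{Every finite distributive lattice is a principal filter of $\LL$.}

Downey and Remmel \cite[Question~5.3]{dr98} asked what the principal filters of $\LL$ are. Dimitrov \cite{dim04,dim08} determined $\LL(W)$ when $W$ is spanned by a quasimaximal subset of a computable basis: it is a finite product of projective geometries over cohesive powers of $F$. For an account of this and later work, see \cite{dh17}.

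Our first main result answers the question for all distributive lattices. It contains Theorem~2 as well as the analogue of Theorem~1 for $\LL$.

\stmt{Theorem 3}{A distributive lattice is a principal filter of $\LL$ iff it has a $\Sigma^0_3$ presentation.}

For example, there is a c.e.\ space whose c.e.\ superspaces, modulo finite dimension, are ordered like the rationals in $[0,1]$.

The second main result answers the question for all finite lattices. By a {\bf module} we always mean a finite-dimensional $F$-space $M$ together with a unital subalgebra $R$ of $\End_F(M)$. Its lattice of $R$-invariant subspaces is $\Sub(M)$.

\stmt{Theorem 4}{A finite lattice $L$ is a principal filter of $\LL$ iff $L \cong \Sub(M)$ for some module $M$. If there is such an $M$, then there is one of dimension at most $|L|^2$.}

Here, unlike in Theorem~3, the field matters. Let ${\mathbf M}_n$ be the lattice of height $2$ having $n$ atoms.

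\stmt{Corollary 5}{If $F$ is infinite, then every finite principal filter of $\LL$ is distributive. If $F$ has $q$ elements, then it is decidable whether a finite lattice is a principal filter of $\LL$; for $n \geq 3$, the lattice ${\mathbf M}_n$ is one iff $n-1$ is a power of $q$.}

Theorem~3 might lead one to hope that, in general, the principal filters are the $\Sigma^0_3$-presentable lattices satisfying suitable axioms, modularity being among them. The next theorem rules this out. Fix a computable algebraic closure $\overline F$ into which $F$ is computably embedded \cite{rab60}. For a field $K$, let $\Sub(K^n)$ be the lattice of $K$-subspaces of $K^n$.

\stmt{Theorem 6}{Suppose that $3 \leq n < \omega$. If $F \subseteq K \subseteq \overline F$ and $K$ is a $\Sigma^0_3$ subfield, then $\Sub(K^n)$ is a principal filter of $\LL$. Conversely, if $K$ has finite transcendence degree over its prime field and $\Sub(K^n)$ is a principal filter of $\LL$, then $K$ is isomorphic to such a subfield.}

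Thus, when $F = {\mathbb Q}$, the projective planes over ${\mathbb Q}$ and $\overline{\mathbb Q}$ are principal filters, but the plane over ${\mathbb Q}(t)$ is not.

\stmt{Corollary 7}{There are two elementarily equivalent, computable lattices of height $3$ exactly one of which is a principal filter of $\LL$. Hence, there is no first-order theory whose $\Sigma^0_3$-presentable models are exactly the principal filters of $\LL$.}

We do not have a description of some other kind that covers all principal filters.

Our last result concerns the decision problem. Lachlan \cite{lac68b} proved that the $\forall\exists$-theory of $\EE$ is decidable, and the same question for $\LL$ is left open in \cite{dh17}. The setting used for Theorems~4 and~6 makes it easy to apply the method of Hutchinson \cite{hut73} and Lipshitz \cite{lip74} for the word problem of modular lattices, with the following outcome.

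\stmt{Theorem 8}{The existential theory of the lattice $\LL$ is undecidable.}

For unexplained notions from computability theory, see \cite{soa87}.

Six numbered sections follow. Section~1 sets up the algebra. Section~2 contains the only priority argument of the paper, which supplies the filters needed for Theorems~3, 4 and~6. Those theorems, with their corollaries, are proved in Sections~3, 4 and~5, and Theorem~8 is proved in Section~6.

\section{Towers and Subquotients}

This section has two subsections. The first describes the data from which filters will be built. The second places $\LL$ in an abelian category, where restrictions on filters will be found.

\subsection{Towers of modules}
We start with a way of representing a lattice homomorphism by linear maps.

\defn{Definition 1.1}{A {\bf link} from a module $(M,R)$ to a module $(M',R')$ is a finite family of linear maps $i_j : M \into M'$ and $p_j : M' \into M$, for $j \in J$, such that $\sum_j i_jp_j$ is the identity on $M'$ and $p_j r' i_l \in R$ whenever $r' \in R'$ and $j,l \in J$. The $i_j$ are its {\bf upward} maps and the $p_j$ are its {\bf downward} maps.}

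\stmt{Lemma 1.2}{Given such a link, there is a homomorphism $h : \Sub(M) \into \Sub(M')$ such that, for all $x \in \Sub(M)$,
$$
h(x) = \sum_j i_j(x) = \bigcap_j p_j^{-1}(x).
$$}

{\it Proof}. Since $p_jr'i_l(x) \subseteq x$, the submodule generated by the sum is contained in the intersection. Since $u = \sum_j i_jp_j(u)$, the intersection is contained in the sum. So the two are equal and form a submodule. The first expression shows that $h$ preserves joins and $0$, and the second that it preserves meets and $1$. \qed

\bigskip

The identity maps form a link from a module to itself. If $(i_j,p_j)_j$ links $M$ to $M'$ and $(i'_k,p'_k)_k$ links $M'$ to $M''$, then $(i'_ki_j,\, p_jp'_k)_{j,k}$ links $M$ to $M''$, and this composite link induces the composite homomorphism.

\defn{Definition 1.3}{A {\bf tower} is a finite or infinite sequence of modules $(M_0,R_0), (M_1,R_1), \ldots$ together with a link from each to the next. The {\bf limit} of an infinite tower is the direct limit of the lattices $\Sub(M_n)$ under the induced homomorphisms.}

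If $\TT$ is a tower, then $\TT|n$ is its initial segment ending with $M_n$. The last module of a finite tower $\tau$ is $\last(\tau)$. If $M_n$ is the $n$-th module of $\tau$ and $z \in \Sub(M_n)$, then $z^\tau$ is the image of $z$ in $\Sub(\last(\tau))$. We code a module by its dimension and a basis of matrices for its algebra, and a link by a list of matrices. Equality of finite towers means equality of codes. By linear algebra, the set of finite towers is computable.

Suppose that $\sigma$ and $\tau$ are finite towers for which $\sigma|e$ and $\tau|e$ are defined and equal. An $e$-{\bf map from} $\sigma$ {\bf to} $\tau$ is a map
$$
g = irp : \last(\sigma) \into \last(\tau),
$$
where $p$ is a downward map of the composite link from $M_e$ to $\last(\sigma)$, $r$ is in the given basis of $R_e$, and $i$ is an upward map of the composite link from $M_e$ to $\last(\tau)$. There are finitely many such $g$, and by Lemma~1.2 each satisfies
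\begin{equation}\label{emap}
g(z^\sigma) \subseteq z^\tau \quad \mbox{whenever } n \leq e \mbox{ and } z \in \Sub(M_n).
\end{equation}

The next lemma uses Dekker's nondeficiency stages \cite{dek54}.

\stmt{Lemma 1.4}{Let $\TT$ be an infinite tower computable in $\varnothing''$. There is a computable array of finite towers $\tau_{m,s}$ such that:
\begin{itemize}
\item[(1)] for each $m$, $\tau_{m,s}$ has a constant value $\tau_m$ for all large $s$;
\item[(2)] for each $n$, all but finitely many $\tau_m$ extend $\TT|n$;
\item[(3)] for infinitely many $m$, $\tau_m$ is an initial segment of $\TT$.
\end{itemize}}

{\it Proof}. Let $a_0,a_1,\ldots$ be a $\varnothing'$-computable, one-to-one enumeration of $\varnothing''$, and let $\rho_m$ be the characteristic function of $\{a_0,\ldots,a_m\}$ restricted to the numbers below $a_m$. Each initial segment of $\varnothing''$ is extended by almost all $\rho_m$. Moreover, $\rho_m$ is an initial segment of $\varnothing''$ for each of the infinitely many $m$ such that $a_m < a_k$ for all $k > m$.

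Let $\Phi^{\varnothing''}(n) = \TT|n$ for all $n$. Let $\tau_m = \Phi^{\rho_m}(n)$, where $n \leq m$ is largest such that $\Phi^{\rho_m}(0), \ldots, \Phi^{\rho_m}(n)$ converge within $m$ steps to finite towers, each extending the one before. If there is no such $n$, let $\tau_m = \TT|0$. This sequence is $\varnothing'$-computable and satisfies (2) and (3). The Limit Lemma gives the $\tau_{m,s}$, any value that is not a tower being replaced by $\TT|0$. \qed

\subsection{The category of c.e.\ subquotients}
Let $\CC$ be the following $F$-linear category. Its objects are the spaces $A/B$, where $B \subseteq A$ are c.e.\ subspaces of $V$. Its morphisms are the linear maps $f : A/B \into A'/B'$ for which $\{(a,a') : f(a+B) = a'+B'\}$ is c.e. Kernels, images, cokernels and finite direct sums, formed as for vector spaces, are again in $\CC$, as is the inverse of a bijective morphism. Thus $\CC$ is abelian, and the subobjects of $A/B$ are the $C/B$ with $C$ c.e. Every object $A/B$ is isomorphic to some $V/W$, as is seen by mapping the basis of $V$ onto an enumeration of $A$.

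The finite-dimensional objects form a Serre subcategory. Let $\CC^*$ be the quotient category. We use these standard facts about it \cite[Chap.~III]{gab62}. It is abelian, it has the same objects as $\CC$, and the quotient functor is exact. A morphism $X \into Y$ of $\CC^*$ is represented by a morphism $X' \into Y/Y'$ of $\CC$, with $X/X'$ and $Y'$ finite-dimensional, and is zero iff the latter has finite rank. Every subobject in $\CC^*$ comes from one in $\CC$. Writing $\Sub(X)$ for the lattice of subobjects of $X$ in $\CC^*$, we therefore have
$$
\Sub(V/W) \cong \LL(W).
$$
Incidentally, this shows that every interval of $\LL$ is a principal filter, so Theorems~3, 4 and~6 apply to intervals too.

\stmt{Lemma 1.5}{The endomorphism algebra of $V/W$ in $\CC^*$ is the algebra of computable linear maps $T : V \into V$ such that $TW \subseteq^* W$, modulo the ideal of those such that $TV \subseteq^* W$.}

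{\it Proof}. Such a $T$ induces a morphism $V/W \into V/(W+TW)$ and hence an endomorphism of $V/W$ in $\CC^*$. This defines an algebra homomorphism with the stated kernel. To see that it is onto, let $f : A/W \into V/W'$ be a morphism of $\CC$, where $A =^* V$ and $W' =^* W$. Fix a finite-dimensional complement $C$ of $A$. For each basis vector $v$, search for $a \in A$ and $a' \in V$ such that $v - a \in C$ and $f(a+W) = a'+W'$, and let $Tv = a'$. Then $TW \subseteq W'$ and $T$ induces $f$. \qed

\section{Realizing the Limit of a Tower}

All of this section is taken up by the proof of the following theorem.

\stmt{Theorem 2.1}{The limit of an infinite tower that is computable in $\varnothing''$ is a principal filter of $\LL$.}

Fix such a tower $\TT$, with modules $(M_n,R_n)$, and let $\tau_{m,s}$ and $\tau_m$ be as in Lemma~1.4. Let $Y_e$ be the span of the $e$-th c.e.\ subset of $V$. We will construct a linear map $\pi$, with c.e.\ kernel, from $V$ onto
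$$
U = \bigoplus_{m<\omega} \last(\tau_m).
$$
Each $z \in \Sub(M_n)$ determines, up to finite dimension, a subspace $\bigoplus_m z^{\tau_m}$ of $U$. Call these subspaces canonical. We have to make every $\pi(Y_e)$ canonical while keeping the preimage of every canonical subspace c.e.

The plan of fixing a representation of a lattice and making each of countably many objects canonical for it is the one used by Schmerl \cite{sch86} for substructure lattices of models of arithmetic. The states below are a variant of the $e$-states of Friedberg \cite{fri58} and of \cite{mn77}. As in Lachlan's proof of Theorem~1, the preimages will be enumerated nonuniformly, from a knowledge of finitely many final states.

\subsection{The construction}
Let $U_s = \bigoplus_{m \leq s} \last(\tau_{m,s})$. We regard elements of $U_s$ and of $U$ as sequences $u = (u_0,u_1,\ldots)$ that are eventually $0$, and we say that $u$ {\bf ends by} $m$ if $u_j = 0$ for all $j > m$.

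At stage $s$ we have a space $V_s$, spanned by a finite initial segment of the basis of $V$, and a linear surjection $\pi_s : V_s \into U_s$. Any such $V_0$ and $\pi_0$ will do to start. Let $Y_{e,s}$ be spanned by those vectors of $V_s$ that have appeared in the $e$-th c.e.\ set by stage $s$. For $m \leq s$, the $e$-{\bf state} of $m$ is the subspace
$$
S_{e,m,s} = \{u_m : u \in \pi_s(Y_{e,s}) \mbox{ and } u \mbox{ ends by } m\}
$$
of $\last(\tau_{m,s})$. For $e \leq m \leq s$, an $(e,m)$-{\bf move} is a map on $U_s$ of the form
$$
\varphi(u) = (u_0, \ldots, u_{m-1},\ u_m + g(u_t),\ 0, 0, \ldots),
$$
where either $g = 0$, or else $m < t \leq s$ and $g$ is an $e$-map from $\tau_{t,s}$ to $\tau_{m,s}$. The move is {\bf profitable} if $\varphi(u)_m \notin S_{e,m,s}$ for some $u \in \pi_s(Y_{e,s})$. There are finitely many moves at stage $s$, and we can decide which are profitable.

The number that {\bf acts} at stage $s$ is the least $m \leq s$, if there is one, for which one of the following holds:
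\begin{itemize}
\item[(a)] $\tau_{m,s+1} \neq \tau_{m,s}$;
\item[(b)] (a) fails, and for some $e \leq m$ there is a profitable $(e,m)$-move.
\end{itemize}
In case (a), let $\varphi_s(u) = (u_0,\ldots,u_{m-1},0,0,\ldots)$. In case (b), let $\varphi_s$ be the first such move. If no number acts, let $\varphi_s(u) = u$. In all cases, $\varphi_s$ maps $U_s$ linearly into $U_{s+1}$. Obtain $V_{s+1}$ by adjoining the next $1 + \dim U_{s+1}$ basis vectors to $V_s$. Let $\pi_{s+1}$ agree with $\varphi_s\pi_s$ on $V_s$ and send the new basis vectors onto a spanning set of $U_{s+1}$. This finishes the construction.

\subsection{The verification}
Say that $m \leq s$ is {\bf undisturbed} at $s$ if no $j<m$ acts at $s$ and $m$ does not act by (a). Directly from the construction we get:
\begin{itemize}
\item[(U)] If $m$ is undisturbed at $s$, then $\tau_{m,s+1} = \tau_{m,s}$, the map $\varphi_s$ fixes every $u$ that ends by $m$, and $S_{e,m,s} \subseteq S_{e,m,s+1}$ for all $e$.
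\end{itemize}

\stmt{Lemma 2.2}{Each $m$ acts only finitely often.}

{\it Proof}. By induction on $m$ and Lemma~1.4(1), $m$ is undisturbed at all large stages. From then on, none of its states shrinks. Whenever $m$ acts by an $(e,m)$-move, its $e$-state grows. There are only finitely many $e \leq m$, and $\last(\tau_m)$ is finite-dimensional. \qed

\bigskip

If $u$ ends by $m$, then so does $\varphi_s(u)$, whatever happens at stage $s$. It follows from (U) and Lemma~2.2 that, for each $v \in V$, $\pi_s(v)$ has a constant value $\pi(v) \in U$ for all large $s$. The map $\pi$ is linear, and it is onto by (U) and the surjectivity of the $\pi_s$. Its kernel
$$
W = \bigcup_s \ker \pi_s
$$
is c.e. We will show that $\LL(W)$ is isomorphic to the limit of $\TT$.

Say that $m$ is $n$-{\bf correct} at $s$ if $m \leq s$ and $\tau_{m,s}$ extends $\TT|n$. In that case, for $z \in \Sub(M_n)$, we write $z[m,s]$ for $z^{\tau_{m,s}}$. If $\tau_m$ extends $\TT|n$, we write $z[m]$ for $z^{\tau_m}$.

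\stmt{Lemma 2.3}{For each $e$ there are $x_e \in \Sub(M_e)$ and $k_e \geq e$ such that, for every $m \geq k_e$:
\begin{itemize}
\item[(1)] if $m$ is $e$-correct at $s$ and $u \in \pi_s(Y_{e,s})$, then $u_m \in x_e[m,s]$;
\item[(2)] $\tau_m$ extends $\TT|e$, and $S_{e,m,s} = x_e[m]$ for all large $s$.
\end{itemize}}

{\it Proof}. For each $k$, let $G_k \subseteq M_e$ be the set of all $p(u_t)$ such that, for some $s$, the number $t \geq k$ is $e$-correct at $s$, $u \in \pi_s(Y_{e,s})$, and $p$ is a downward map of the composite link from $M_e$ to $\last(\tau_{t,s})$. The submodules generated by the $G_k$ decrease, so they have a constant value $x_e$ from some $k_e$ on. Take $k_e \geq e$ so large that $\tau_m$ extends $\TT|e$ for all $m \geq k_e$. Then (1) holds by Lemma~1.2.

For (2), fix $m \geq k_e$. Choose $s_0 \geq m$ such that, for all $s \geq s_0$, no $j \leq m$ acts at $s$, $\tau_{m,s} = \tau_m$, and $S_{e,m,s}$ has a constant value $S$. By (1), $S \subseteq x_e[m]$.

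Consider $p(u_t) \in G_{s_0+1}$, arising at stage $s$, so that $s \geq t > s_0 \geq m$. Let $r$ be in the given basis of $R_e$, and let $i$ be an upward map of the composite link from $M_e$ to $\last(\tau_m)$. No $(e,m)$-move is profitable at $s$. The move with $g = 0$ shows that $u_m \in S$, and the move with $g = irp$ shows that $u_m + irp(u_t) \in S$. Hence $irp(u_t) \in S$. The vectors $rp(u_t)$ span $x_e$, so $i(x_e) \subseteq S$ for each $i$. By Lemma~1.2, $x_e[m] \subseteq S$. \qed

\bigskip

If $z \in \Sub(M_n)$ and $\tau_m$ extends $\TT|n$ for all $m \geq k$, let
$$
X(z,k) = \{v \in V : \pi(v)_m \in z[m] \mbox{ for all } m \geq k\}.
$$
This space contains $W$ and, modulo $=^*$, does not depend on $k$.

\stmt{Lemma 2.4}{For each $e$, $Y_e + W =^* X(x_e,k_e)$.}

{\it Proof}. Let $X = X(x_e,k_e)$. By Lemma~2.3(1), $Y_e + W \subseteq X$. Suppose that $u \in \pi(X)$ ends by $m \geq k_e$. By Lemma~2.3(2) and (U), there is $u' \in \pi(Y_e)$ that ends by $m$ and has $u'_m = u_m$. Then $u - u'$ is in $\pi(X)$ and ends by $m-1$. Repeating this, we see that $\pi(X) \subseteq \pi(Y_e) + \bigoplus_{m<k_e}\last(\tau_m)$. \qed

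\stmt{Lemma 2.5}{If $z \in \Sub(M_n)$, then $X(z,k)$ is c.e.\ for all large $k$.}

{\it Proof}. Let $k$ be so large that $X(z,k)$ is defined and $k \geq k_e$ for all $e<n$. Say that $m \geq k$ is {\it ready} at $s$ if it is $n$-correct at $s$ and $S_{e,m,s} = x_e[m,s]$ for all $e < n$. By (U) and Lemma~2.3(1), if $m$ is ready and undisturbed at $s$, then it is ready at $s+1$. By Lemma~2.3(2), each $m \geq k$ is ready at all large stages.

Say that $u \in U_s$ is {\it safe} at $s$ if there is $l$, with $-1 \leq l \leq s$, such that $u$ ends by $l$ and, whenever $k \leq m \leq l$, the number $m$ is ready at $s$ and $u_m \in z[m,s]$. This is decidable, since it involves only the finitely many parameters $k$, $\TT|n$, $z$ and $x_0,\ldots,x_{n-1}$.

We claim that if $u$ is safe at $s$, with witness $l$, then $\varphi_s(u)$ is safe at $s+1$. If no $m \leq l$ acts at $s$, then $\varphi_s(u) = u$ and $l$ is still a witness. If $m \leq l$ acts by (a), then $m-1$ is a witness. Suppose that $m \leq l$ acts by an $(e,m)$-move given by $g$ and $t$. To see that $m$ is a witness, we need only check that $g(u_t) \in z[m,s]$ when $m \geq k$ and $g \neq 0$. In that case, $\tau_{t,s}|e = \tau_{m,s}|e$.

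If $e < n$, then $m$ and $t$ are both $e$-correct at $s$. By Lemma~2.3(1) and \eqref{emap}, every $w \in \pi_s(Y_{e,s})$ then has
$$
w_m + g(w_t) \in x_e[m,s] = S_{e,m,s},
$$
so that the move is not profitable. Therefore $e \geq n$. Either $t > l$ and $u_t = 0$, or else $u_t \in z[t,s]$, and in both cases \eqref{emap} gives $g(u_t) \in z[m,s]$. This proves the claim.

If $v \in X(z,k)$, then $\pi_s(v)$ is safe at all large $s$. Conversely, if $v \in V_s$ and $\pi_s(v)$ is safe at $s$, then by the claim the same holds at every later stage, so $v \in X(z,k)$. Thus $X(z,k)$ is c.e. \qed

\bigskip

{\it Proof of Theorem 2.1}. Assign to $z \in \Sub(M_n)$ the class of $X(z,k)$ for large $k$. By Lemma~2.5 this class is in $\LL(W)$, and by Lemma~2.4 every element of $\LL(W)$ is obtained. By Lemma~1.4(2), $z$ and its image in $\Sub(M_{n+1})$ are assigned the same class. So we have an order-preserving map from the limit of $\TT$ onto $\LL(W)$.

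Suppose that $z,z' \in \Sub(M_n)$ and that $z \not\leq z'$ in the limit. Then $z[m] \not\subseteq z'[m]$ whenever $\tau_m$ is an initial segment of $\TT$ extending $\TT|n$. By Lemma~1.4(2) and (3) there are infinitely many such $m$, so $X(z,k) \not\subseteq^* X(z',k)$. The map is therefore an isomorphism. \qed

\section{Proving Theorem~3}

We have already noted that every principal filter has a $\Sigma^0_3$ presentation. For the converse, let $\nu$ be a $\Sigma^0_3$ presentation of a distributive lattice $D$. The one-element lattice is $\LL(V)$, so assume that $0 \neq 1$ in $D$. By Theorem~2.1, it is enough to find a $\varnothing''$-computable tower whose limit is~$D$.

Consider the equations between lattice terms in $0,1,y_0,y_1,\ldots$ that hold in $D$ when each $y_i$ is interpreted as $\nu(i)$. They form a $\Sigma^0_3$ set, so $\varnothing''$ can list them. Let $D_n$ be the finite distributive lattice with generators $y_0,\ldots,y_{n-1}$ whose defining relations are those of the first $n$ equations that involve no other variables. There are homomorphisms $h_n : D_n \into D_{n+1}$ fixing the generators, and $D$ is the direct limit of this system.

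By Birkhoff's duality, we can effectively identify $D_n$ with the lattice of down-sets of a finite poset $P_n$, and find an order-preserving $f_n : P_{n+1} \into P_n$ such that $h_n(A) = f_n^{-1}(A)$. Let $M_n$ be the space with basis $P_n$. Write $E_{ab}$ for the linear map that sends the basis vector $b$ to $a$ and all other basis vectors to $0$, and let $R_n$ be spanned by the $E_{ab}$ with $a \leq b$ in $P_n$. The submodules of $M_n$ are exactly the spans of down-sets, so $\Sub(M_n) \cong D_n$.

For $c \in P_{n+1}$, let
$$
i_c = E_{c,f_n(c)} : M_n \into M_{n+1}, \qquad p_c = E_{f_n(c),c} : M_{n+1} \into M_n.
$$
Then $\sum_c i_cp_c = \sum_c E_{cc}$ is the identity. If $a \leq b$ in $P_{n+1}$, then $p_cE_{ab}i_d$ is either $0$ or $E_{f_n(a),f_n(b)}$, and so is in $R_n$. Thus we have a link. It carries the span of a down-set $A$ to the span of $f_n^{-1}(A)$, so it induces $h_n$. The resulting tower is computable in $\varnothing''$ and has limit $D$. \qed

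\section{Proving Theorem~4}

If $M$ is any module, then $\Sub(M)$ is the limit of the constant tower with identity links, and so is a principal filter by Theorem~2.1. The rest of Theorem~4 follows by applying the next lemma to $V/W$ in $\CC^*$. The objects $P_S$ in its proof take the place of the projective covers in Gabriel's theory of categories of finite length \cite{gab62}.

\stmt{Lemma 4.1}{Suppose that $X$ is an object of an $F$-linear abelian category and that its lattice $L$ of subobjects is finite. Then $L \cong \Sub(M)$ for some module $M$ of dimension at most $|L|^2$. If $F$ is infinite, then $L$ is distributive.}

{\it Proof}. All objects in this proof have finite length. An object is {\it local} if it has a greatest proper subobject, and the simple quotient by that subobject is its {\it top}. A nonzero quotient of a local object is local, with the same top. The local subobjects of $X$ are the join-irreducible elements of $L$. A {\it cover} is an epimorphism between local objects. We will repeatedly use the following fact.
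\begin{itemize}
\item[($*$)] If $P$ is local, $f : P \into A$ is a morphism and $q : B \into A$ is an epimorphism, then there are a cover $c : P' \into P$ and a morphism $f' : P' \into B$ such that $qf' = fc$.
\end{itemize}
Indeed, let $P'$ be minimal among the subobjects of the pullback that project onto $P$. Every proper subobject of $P'$ projects into the greatest proper subobject of $P$, so $P'$ is local. Taking $A$ to be simple and $B$ local in ($*$), we see that any two local objects with isomorphic tops have a common cover.

Call a simple object $S$ {\it repeated} if $S \oplus S$ is a subquotient of $X$. In that case, the graphs of the endomorphisms of $S$ give distinct elements of $L$, so $|F| \leq |\End(S)| \leq |L|$. Let $\Sigma$ contain one repeated simple object of each isomorphism type, and let $J$ be the set of join-irreducible elements of $L$ whose tops are not repeated.

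\smallskip

{\sf Step 1}: {\it If $p \in J$ and $p \leq A \vee B$, then $p \leq A$ or $p \leq B$.} Apply ($*$) to $A \oplus B \into A \vee B$. We get a local $P$, with the same top $S$ as $p$, and morphisms $a,b : P \into X$ such that $A' = \im a \leq A$, $B' = \im b \leq B$ and $\im(a+b) = p$. If $A'$ and $B'$ are comparable, we are done. Otherwise, $(A' \vee B')/(A' \wedge B')$ is the direct sum of two nonzero quotients of $P$. It then maps onto $S \oplus S$, contrary to $p \in J$.

If $F$ is infinite, then $\Sigma$ is empty, so Step~1 applies to all join-irreducible elements and $L$ is distributive.

\smallskip

{\sf Step 2}: {\it The space $M$.} Let $S \in \Sigma$, and let $[X:S]$ be its multiplicity as a composition factor of $X$. If $P$ is local with top $S$, then the left exactness of $\Hom(P,-)$ gives
$$
\dim \Hom(P,X) \leq [X:S] \dim \End(S) \leq [X:S]\log_2|L|.
$$
Choose such a $P = P_S$ for which $\dim\Hom(P,X)$ is as large as possible. Composition with a cover is one-to-one and preserves images, so the choice of $P_S$ gives:
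\begin{itemize}
\item[($**$)] If $c : P' \into P_S$ is a cover, then each $f' : P' \into X$ equals $fc$ for a unique $f : P_S \into X$, and $\im f = \im f'$.
\end{itemize}
Take a new vector $w_p$ for each $p \in J$, and let
$$
M = \bigoplus_{S \in \Sigma} \Hom(P_S,X) \ \oplus\ \bigoplus_{p \in J} Fw_p.
$$
Then $\dim M \leq |L|\log_2|L| + |L| \leq |L|^2$. For $A \in L$, let $M_A$ be spanned by those $f : P_S \into X$ such that $\im f \leq A$ and those $w_p$ such that $p \leq A$.

\smallskip

{\sf Step 3}: {\it The map $A \mapsto M_A$ is a lattice embedding.} It clearly preserves meets, $0$ and $1$. If $f : P_S \into X$ and $\im f \leq A \vee B$, then ($*$) and ($**$) show that $f = a+b$, where $\im a \leq A$ and $\im b \leq B$. Together with Step~1, this shows that joins are preserved.

Suppose that $A \not\leq B$, and let $p \leq A$ be join-irreducible with $p \not\leq B$. If $p \in J$, then $w_p \in M_A \setminus M_B$. Otherwise, $p$ and some $P_S$ have a common cover. By ($**$), there is then an $f : P_S \into X$ with image $p$, and $f \in M_A \setminus M_B$.

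\smallskip

{\sf Step 4}: {\it Let $R$ be the algebra of all linear maps of $M$ leaving every $M_A$ invariant. Then every submodule of $M$ is some $M_A$.} The projections onto the displayed summands of $M$ are in $R$. So, by Step~3, it suffices to show that $Rw$ is some $M_A$ whenever $w$ lies in one of these summands.

First let $w = w_p$. For any $w' \in M_p$, the map that sends $w_p$ to $w'$ and kills the other summands is in $R$. Thus $Rw_p = M_p$.

Next let $w = f : P_S \into X$, and let $A = \im f$. Certainly $Rf \subseteq M_A$. Suppose that $S' \in \Sigma$, $g : P_{S'} \into X$ and $\im g \leq A$. By ($*$), there are a cover $c : P' \into P_{S'}$ and an $r : P' \into P_S$ such that $fr = gc$. By ($**$), there is a linear map $\rho : \Hom(P_S,X) \into \Hom(P_{S'},X)$ such that $\rho(f')c = f'r$ for all $f'$. Since $\im\rho(f') \leq \im f'$, the extension of $\rho$ by zero is in $R$. Hence $g = \rho(f) \in Rf$.

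Finally, suppose that $p \in J$ and $p \leq A$. By Step~1, there is a greatest $B \in L$ such that $p \not\leq B$. Then $f \notin M_B$, so there is a linear functional $\lambda$ on $M$ that vanishes on $M_B$ and has $\lambda(f) = 1$. Every $C \in L$ satisfies $C \leq B$ or $p \leq C$, so the map $u \mapsto \lambda(u)w_p$ is in $R$. Hence $w_p \in Rf$. We conclude that $Rf = M_A$. \qed

\bigskip

{\it Proof of Corollary 5}. The case of an infinite field is part of Lemma~4.1. Let $|F| = q$. There are only finitely many modules of dimension at most $|L|^2$, and this gives the decision procedure. If $\Sub(M) \cong {\mathbf M}_n$ and $n \geq 3$, then $M \cong S \oplus S$ for a simple $S$, and $n = |\End(S)|+1$. Since $\End(S)$ is an $F$-space, $n-1$ is a power of $q$. Conversely, if $K \supseteq F$ is the field with $q^k$ elements, then $\Sub(K^2) \cong {\mathbf M}_{q^k+1}$. \qed

\section{Proving Theorem~6}

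We begin with the positive half. Suppose that $F \subseteq K \subseteq \overline F$ and that $K$ is $\Sigma^0_3$. Using $\varnothing''$, write $K$ as the union of a chain $K_0 \subseteq K_1 \subseteq \cdots$ of finite extensions of $F$, and find bases for them over $F$ and over one another. Let $M_m = K_m^n$, with $R_m = K_m$ acting by scalar multiplication. Let $(\beta_j)_j$ be a basis of $K_{m+1}$ over $K_m$. Define $i_j(u) = \beta_ju$, and let $p_j$ take the coefficient of $\beta_j$ in each coordinate. These maps form a link, which sends each subspace of $K_m^n$ to its $K_{m+1}$-span. The limit of this tower is $\Sub(K^n)$, and Theorem~2.1 applies.

The other half rests on the fact that one transcendental endomorphism brings many others with it.

\stmt{Lemma 5.1}{Suppose that $W$ is maximal, and let $D$ be the division algebra of endomorphisms of $V/W$ in $\CC^*$. If some $t \in D$ is transcendental over $F$, then, for every $d < \omega$, there are $d$ commuting elements of $D$ that are algebraically independent over $F$.}

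{\it Proof}. No infinite computable sequence of vectors is linearly independent over $W$, for otherwise $W$ and the even-numbered terms would span a space contradicting maximality. By Lemma~1.5, $t$ is induced by a computable $T$ such that $TW \subseteq W + E_0$ for some finite-dimensional $E_0$.

\smallskip

{\sf Step 1}: {\it If $E \supseteq E_0$ is finite-dimensional, then $W + F[T]E =^* W$.} Let $A_k = W + E + TE + \cdots + T^kE$. For $k \geq 1$, $T$ induces a surjection $A_k/A_{k-1} \into A_{k+1}/A_k$. These spaces are finite-dimensional, so the surjections are bijections from some $k$ on. If there were a $v \in A_k \setminus A_{k-1}$ for that $k$, then $v,Tv,T^2v,\ldots$ would be independent over $W$. So the $A_k$ are eventually constant.

We may therefore replace $W$ by $W + F[T]E_0$. Then $T$ makes $U = V/W$ an $F[x]$-module in the usual sense, and by Step~1 every element of $U$ is torsion.

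\smallskip

{\sf Step 2}: {\it If $0 \neq g \in F[x]$, then the space $U_g$ of elements of $U$ killed by a power of $g$ is finite-dimensional.} Since $g(t)$ is invertible in $D$, each power of $g$ has a finite-dimensional kernel on $U$. So the decreasing spaces $\ker g \cap g^kU$ are eventually constant. If some $u \neq 0$ were in all of them, then we could search, for each $k$, for a $u_k$ such that $g^ku_k = u$. The $u_k$ would be independent, since $u_k$ is killed by $g^{k+1}$ but not by $g^k$. Hence $\ker g \cap g^kU = 0$ for some $k$, and then $U_g = \ker g^k$.

\smallskip

{\sf Step 3}: {\it There are computable sequences of pairwise coprime, nonzero $g_j \in F[x]$ and of tuples $a_j = (a_{1,j},\ldots,a_{d,j}) \in F[x]^d$ such that every irreducible polynomial divides some $g_j$ and, for each nonzero $Q \in F[y_1,\ldots,y_d]$, the polynomial $Q(a_j)$ is coprime to $g_j$ for almost all $j$.} List the nonzero $Q$ as $Q_0,Q_1,\ldots$.

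If $F$ is infinite, list the nonzero elements of $F[x]$, and obtain $g_j$ from the $j$-th one by using greatest common divisors to remove all irreducible factors that it shares with earlier ones. Let $a_j \in F^d$ be a point at which none of $Q_0,\ldots,Q_j$ vanishes.

If $F$ is finite, let the $g_j$ be the monic irreducible polynomials. Among the finitely many tuples of residues modulo $g_j$, choose $a_j$ so that none of $Q_0(a_j),\ldots,Q_{l-1}(a_j)$ is divisible by $g_j$, with $l \leq j$ as large as possible. The sizes of the fields $F[x]/(g_j)$ tend to infinity, and a nonzero polynomial takes a nonzero value on every large enough field. So $l$ tends to infinity with $j$.

\smallskip

We now have $U = \bigoplus_j U_{g_j}$. For $1 \leq i \leq d$, let $T_i : U \into U$ act on $U_{g_j}$ as multiplication by $a_{i,j}$. This is a morphism of $\CC$, because its graph is spanned by $W \times W$ and the pairs $(v, a_{i,j}(T)v)$ such that $g_j(T)^kv \in W$ for some $k$. The $T_i$ commute. If $Q \neq 0$, then $Q(T_1,\ldots,T_d)$ is bijective on almost every $U_{g_j}$. Since $U$ is infinite-dimensional, Step~2 shows that this map has infinite rank, so it is nonzero in $D$. \qed

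\bigskip

To finish the proof of Theorem~6, suppose that $K$ has finite transcendence degree over its prime field and that $\Sub(X) \cong \Sub(K^n)$ for an object $X$ of $\CC^*$. Then $X$ is a direct sum of $n$ simple objects. Any two of these have a common complement in their sum, and so are isomorphic. Thus $X \cong S^n$, where $S = V/W$ for some maximal $W$, and $\Sub(X)$ is the lattice of subspaces of an $n$-dimensional space over $D = \End(S)$. Since $n \geq 3$, the Fundamental Theorem of Projective Geometry gives $D \cong K$. By Lemma~5.1, the field $D$ is algebraic over $F$.

It remains to embed $D$ over $F$ into $\overline F$ with a $\Sigma^0_3$ range. Both conditions in Lemma~1.5 are $\Sigma^0_3$ in an index for $T$. So $\varnothing''$ can list the elements $d_0,d_1,\ldots$ of $D$ and enumerate the polynomial equations over $F$ that they satisfy. Having embedded $F[d_0,\ldots,d_{m-1}]$, search for a monic polynomial over this field that has $d_m$ as a root and whose image is irreducible over the image field. The latter condition is $\Pi^0_1$. Send $d_m$ to a root of the image polynomial. The range of this embedding is c.e.\ in $\varnothing''$, as required. \qed

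\bigskip

{\it Proof of Corollary 7}. Let $K$ be a computable, algebraically closed field of the same characteristic as $F$ whose transcendence degree is finite and different from that of $F$. The lattices $\Sub(\overline F^{\,3})$ and $\Sub(K^3)$ are computable. They are elementarily equivalent, being interpreted by the same formulas in elementarily equivalent fields. By Theorem~6, the first is a principal filter and the second is not. \qed

\section{Proving Theorem~8}

Following \cite{hut73,lip74}, we translate a word problem into lattice terms, using von Neumann's multiplication on a frame. By the theorem of Markov and Post, there is a finitely presented monoid $G$, with generators $\gamma_1,\ldots,\gamma_r$, whose word problem is unsolvable.

Let $\theta$ be the quantifier-free formula in the variables $z$, $a_1$, $a_2$, $a_3$, $b$, $c$, $y_1,\ldots,y_r$ that says:
\begin{itemize}
\item $a_1 \wedge a_2 = (a_1 \vee a_2) \wedge a_3 = z$;
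\item $b$ is a complement of both $a_1$ and $a_2$ in $[z,a_1 \vee a_2]$;
\item $c$ is a complement of both $a_2$ and $a_3$ in $[z,a_2 \vee a_3]$;
\item each $y_i$ is a complement of $a_2$ in $[z,a_1 \vee a_2]$.
\end{itemize}
Suppose that $\theta$ holds of some elements of $\LL = \Sub(V)$, and let $X = a_1/z$ in $\CC^*$. A complement of one summand in a direct sum of two objects is the graph of a morphism, and a complement of both is the graph of an isomorphism. So we can identify $(a_1 \vee a_2 \vee a_3)/z$ with $X^3$ in such a way that the $a_i$ are the three summands and
$$
b = \{(x,-x,0)\}, \qquad c = \{(0,x,-x)\}, \qquad y_i = \Gamma(f_i),
$$
where $f_i \in \End(X)$ and $\Gamma(f) = \{(x,-fx,0)\}$. Here the braces denote images of morphisms $X \into X^3$. The Freyd--Mitchell Embedding Theorem allows us to compute with them as though $x$ ranged over elements. Define the lattice terms
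\begin{eqnarray*}
\alpha(y) & = & (y \vee c) \wedge (a_1 \vee a_3), \\
\beta(y) & = & (\alpha(y) \vee b) \wedge (a_2 \vee a_3), \\
\mu(y,y') & = & (\beta(y) \vee y') \wedge (a_1 \vee a_3), \\
y \cdot y' & = & (\mu(y,y') \vee c) \wedge (a_1 \vee a_2).
\end{eqnarray*}
When $y = \Gamma(f)$ and $y' = \Gamma(f')$, their values are, in order, $\{(x,0,-fx)\}$, $\{(0,x,-fx)\}$, $\{(x,0,-ff'x)\}$ and $\Gamma(ff')$. Thus, from each word $w$ in the generators we effectively get a term $\widehat w$ whose value is $\Gamma(w(f_1,\ldots,f_r))$. The empty word is given the term $b$.

For words $w,w'$, let $\sigma_{w,w'}$ be the existential sentence asserting that some elements satisfy $\theta$, the equations $\widehat u = \widehat v$ for the defining relations $u = v$ of $G$, and the inequation $\widehat w \neq \widehat{w'}$. If $\LL \models \sigma_{w,w'}$, then $\gamma_i \mapsto f_i$ defines a homomorphism $G \into \End(X)$ separating $w$ and $w'$, so $w \neq w'$ in $G$.

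Conversely, suppose that $w \neq w'$ in $G$. Let $X$ be the direct sum of countably many copies of the monoid algebra $F[G]$. Since equality in $G$ is c.e., $X$ is an object of $\CC$, and left multiplication by $\gamma_i$ is a morphism $f_i$. Multiplication by $w - w'$ is nonzero on each copy, so it has infinite rank and is nonzero in $\CC^*$. Since $X^3 \cong V/W$ for some $W$, the subobjects of $X^3$ described above show that $\LL \models \sigma_{w,w'}$.

A decision procedure for the existential theory of $\LL$ would therefore solve the word problem for $G$. \qed

\begin{thebibliography}{99}

\bibitem{dek54} J.~C.~E. Dekker, A theorem on hypersimple sets, Proc. Amer. Math. Soc. {\bf 5} (1954), 791--796.

\bibitem{dim04} R.~D. Dimitrov, Quasimaximality and principal filters isomorphism between ${\mathcal E}^*$ and ${\mathcal L}^*(V_\infty)$, Arch. Math. Logic {\bf 43} (2004), 415--424.

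\bibitem{dim08} R.~D. Dimitrov, A class of $\Sigma^0_3$ modular lattices embeddable as principal filters in ${\mathcal L}^*(V_\infty)$, Arch. Math. Logic {\bf 47} (2008), 111--132.

\bibitem{dh17} R.~D. Dimitrov and V. Harizanov, The lattice of computably enumerable vector spaces, in: {\em Computability and Complexity}, Lecture Notes in Comput. Sci. {\bf 10010}, Springer, 2017, 366--393.

\bibitem{dr98} R.~G. Downey and J.~B. Remmel, Computable algebras and closure systems: coding properties, in: {\em Handbook of Recursive Mathematics}, Vol.~2, North-Holland, 1998, 977--1039.

\bibitem{fri58} R.~M. Friedberg, Three theorems on recursive enumeration, J. Symbolic Logic {\bf 23} (1958), 309--316.

\bibitem{gab62} P. Gabriel, Des cat\'egories ab\'eliennes, Bull. Soc. Math. France {\bf 90} (1962), 323--448.

\bibitem{gr02} L.~R. Galminas and J.~W. Rosenthal, More undecidable lattices of Steinitz exchange systems, J. Symbolic Logic {\bf 67} (2002), 859--878.

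\bibitem{hut73} G. Hutchinson, Recursively unsolvable word problems of modular lattices and diagram-chasing, J. Algebra {\bf 26} (1973), 385--399.

\bibitem{lac68} A.~H. Lachlan, On the lattice of recursively enumerable sets, Trans. Amer. Math. Soc. {\bf 130} (1968), 1--37.

\bibitem{lac68b} A.~H. Lachlan, The elementary theory of recursively enumerable sets, Duke Math. J. {\bf 35} (1968), 123--146.

\bibitem{lip74} L. Lipshitz, The undecidability of the word problems for projective geometries and modular lattices, Trans. Amer. Math. Soc. {\bf 193} (1974), 171--180.

\bibitem{mn77} G. Metakides and A. Nerode, Recursively enumerable vector spaces, Ann. Math. Logic {\bf 11} (1977), 147--171.

\bibitem{ns80} A. Nerode and R.~L. Smith, The undecidability of the lattice of recursively enumerable subspaces, in: {\em Proceedings of the Third Brazilian Conference on Mathematical Logic}, Soc. Brasil. L\'ogica, 1980, 245--252.

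\bibitem{rab60} M.~O. Rabin, Computable algebra, general theory and theory of computable fields, Trans. Amer. Math. Soc. {\bf 95} (1960), 341--360.

\bibitem{ret78} A. Retzlaff, Simple and hyperhypersimple vector spaces, J. Symbolic Logic {\bf 43} (1978), 260--269.

\bibitem{sch86} J.~H. Schmerl, Substructure lattices of models of Peano arithmetic, in: {\em Logic Colloquium '84}, North-Holland, 1986, 225--243.

\bibitem{soa87} R.~I. Soare, {\em Recursively Enumerable Sets and Degrees}, Springer, 1987.

\end{thebibliography}

\end{document}
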